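\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{amsthm,empheq}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\cI}{\mathcal I}\newcommand{\cZ}{\mathcal Z}\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}
\newcommand{\cU}{\mathcal U}\newcommand{\cW}{\mathcal W}
\newcommand{\tD}{\tilde\Delta}\newcommand{\tq}{\tilde q}

\title{The Cardy-like limit of the $\mathcal N=4$ superconformal index at arbitrary finite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We study how the non-standard solutions of the Bethe-Ansatz Equations, including the continuous families, affect the Cardy-like limit of the $\mathcal N=4$ SU($N$) superconformal index at $p=q$. For every $N$ and generic chemical potentials, we prove that the index grows no faster than the best $C$-center exponent allows. When the optimal $C$ divides $N$, the standard solutions reproduce the index up to a relative error $e^{-c/|\tau|^2}$, and we obtain its asymptotics in closed form. This establishes the growth conjectured by Arabi Ardehali, Hong and Liu as an upper bound at all ranks, and as an equality along multiples of $C$. The bound does not follow from the holonomy effective potential: on an open set of chemical potentials the integrand exceeds it by a factor $e^{cN^2/|\tau|^2}$, and the excess cancels exactly.}

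\begin{document}
\maketitle

\section{Introduction}

The superconformal index (SCI) of $\mathcal N=4$ SU($N$) Yang-Mills theory accounts for the entropy of supersymmetric AdS$_5$ black holes \cite{CCMM,CKKN,BM2}. The entropy can be extracted from the Cardy-like limit of the matrix integral, or from the Bethe-Ansatz (BA) formula \cite{CKW,BM1}, a sum over solutions of the Bethe-Ansatz Equations (BAE).

The BAE have a finite set of \emph{standard} solutions \cite{HL}. For $N\ge3$ they also have continuous families of \emph{non-standard} ones \cite{AHL}, to which the BA formula does not apply. Gonz\'alez Lezcano, Hong, Liu and Pando Zayas \cite{GHLP}, and independently Benini and Rizi \cite{BR}, showed that the standard solutions give the whole SU(2) index but not the SU(3) index. A prescription for the families was proposed in \cite{CL}, and the families have been worked out at low rank in \cite{FK,DGZ}.

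The authors of \cite{GHLP} also found numerically that the standard solutions do control the Cardy-like limit for SU(3). They expected non-standard solutions to matter at higher rank. The question concerns the region of chemical potentials called the $W$-wing, since in the complementary $M$-wing the asymptotics is known for all $N$ \cite{Honda,Ard,GHLP0}. For the $W$-wing, Arabi Ardehali, Hong and Liu \cite{AHL} considered $C$-center configurations, in which the holonomies form $C$ equal and equally spaced packs. They conjectured that the best of these gives the growth of the index when $N\to\infty$ is taken after the Cardy-like limit. The general analysis of \cite{AH} reduces the asymptotics to locating the extremum of an effective potential and evaluating a polynomial prefactor.

In this paper we treat all ranks at once, without solving the BAE. We prove that the conjectured growth is an upper bound for every $N$. When the optimal $C$ divides $N$, we prove that all non-standard solutions are negligible and compute the asymptotics, including the constant. We also show that $C$-center configurations do \emph{not} always extremize the effective potential at large $N$, so the bound depends on exact cancellations. When no optimal $C$ divides $N$, we prove that the bound is strict but do not find the true exponent.

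The proof borrows several ideas. Our localizing form is of Mathai--Quillen type \cite{MQ}. Doubly periodic extensions and equivariant localization of the index appear in \cite{CM,CB}. The relation between elliptic Bethe equations and the Hirota linear problem is due to Krichever, Wiegmann and Zabrodin \cite{KWZ}, and our BAE have the form of Krichever's trisecant condition \cite{Kri}. The convexity argument adapts the Alexandrov--Bakelman--Pucci method \cite{GT}.

Section \ref{sec:review} fixes notation and states the result. Section \ref{sec:loc} localizes the index on a closed set of solutions. Section \ref{sec:curve} attaches a spectral curve to each of them, and Section \ref{sec:trop} uses it to bound their action. Section \ref{sec:index} completes the proof, and Section \ref{sec:disc} discusses what remains open. The appendices contain the analysis of singular solutions and the explicit expansions.

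\section{The Bethe-Ansatz approach and the main result}\label{sec:review}

We follow the conventions of \cite{GHLP} with $p=q=e^{2\pi i\tau}$. Write $\Delta_a=\tD_a+\check\Delta_a\tau$ with real components, $\sum_a\tD_a\in\mathbb Z$ and $\sum_a\check\Delta_a=2$. The SCI is
\begin{equation}
\begin{gathered}
\cI=\kappa\int_{[0,1]^N}\cZ(u)\,d^Nu,\qquad
\cZ=\prod_{i\ne j}\frac{\prod_{a=1}^3\widetilde\Gamma(u_{ij}+\Delta_a;\tau)}{\widetilde\Gamma(u_{ij};\tau)},\\
\kappa=\frac1{N!}\Big((q;q)_\infty^2\prod_a\widetilde\Gamma(\Delta_a;\tau)\Big)^{N-1}.
\end{gathered}
\end{equation}
The SU($N$) constraint has been dropped because $\cZ$ depends only on the differences $u_{ij}=u_i-u_j$. The Cardy-like limit is $\tau\to0$ with $\tD_a$, $\check\Delta_a$ and $\arg\tau$ fixed. Throughout we assume
\begin{equation}\label{generic}
0<\check\Delta_a<1,\qquad \arg\tau\ne\tfrac\pi2,\qquad 1,\tD_1,\tD_2\ \text{linearly independent over }\mathbb Q .
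\end{equation}

Let $E=\mathbb C/(\mathbb Z+\tau\mathbb Z)$ and define
\begin{equation}
A(u)=\prod_j\theta_1(u-u_j;\tau),\qquad A_\pm(u)=\prod_aA(u\pm\Delta_a),\qquad P(u)=-\frac{A_-(u)}{A_+(u)} .
\end{equation}
In arguments of $A$, $\Delta_3$ always stands for $-\Delta_1-\Delta_2$. The functions $P_i=P(u_i)$ are elliptic, and
\begin{equation}\label{shift}
\cZ(u-\tau e_i)=P_i\,\cZ(u).
\end{equation}
The reduced BAE of \cite{BR} are $P_i=1$. The standard solutions are the cosets of subgroups of $E$ of order $N$.

Write $u_i=x_i+\tau y_i$ with $x_i,y_i$ real. Away from zeros and poles, $|\tau|^2\log|\kappa\cZ|$ tends to $\gamma(\cE(x)-v(0))$, where $\gamma=-\pi\sin(2\arg\tau)$ and
\begin{equation}
\cE(x)=\sum_{i,j}v(x_{ij}),\qquad v(x)=\frac16\sum_a\big[B_3(\{\tD_a+x\})+B_3(\{\tD_a-x\})\big].
\end{equation}
The function $v$ is $C^1$ and piecewise quadratic, with breaks at $\pm\tD_a$. A $C$-center configuration has $N/C$ of the $x_i$ at each point of a coset of $\frac1C\mathbb Z/\mathbb Z$. It has $\cE=N^2\epsilon_C$, where
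\begin{equation}
\epsilon_C=\frac1{C^3}\prod_a\Big(\{C\tD_a\}-\frac{1+\eta_C}2\Big),\qquad \sum_a\{C\tD_a\}=\frac{3+\eta_C}2 .
\end{equation}
In particular $v(0)=\epsilon_1$. By \eqref{generic} the $\epsilon_C$ take both signs, and they tend to zero. Hence
\begin{equation}
G=\max_{C\ge1}\gamma\epsilon_C
\end{equation}
exists and is positive. We call $C$ \emph{optimal} if $\gamma\epsilon_C=G$. The $W$-wing is $\gamma\epsilon_1<0$. Finally, put $\{C\Delta_a\}_\tau=\{C\tD_a\}+C\check\Delta_a\tau$.

\begin{theorem}
Assume \eqref{generic}. For every $N$,
\begin{empheq}[box=\fbox]{equation}\label{bound}
\limsup_{\tau\to0}|\tau|^2\log|\cI|\le N^2G-\gamma\epsilon_1 .
\end{empheq}
The inequality is strict if no optimal $C$ divides $N$. If exactly one optimal $C$ divides $N$, then for some $c>0$
\begin{equation}\label{dominance}
\cI=\cI_C\,\big(1+O(e^{-c/|\tau|^2})\big),
\end{equation}
where $\cI_C$ is the BA contribution of the $C$ standard solutions with $C$ centers. Up to a relative error $O(e^{-c/|\tau|})$,
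\begin{empheq}[box=\fbox]{equation}\label{closed}
\begin{split}
\cI\simeq \varsigma\,\frac{N}{C^{5/2}}\exp\bigg[&-\frac{\pi iN^2}{C^3\tau^2}\prod_a\Big(\{C\Delta_a\}_\tau-\frac{1+\eta_C}2\Big)\\
&+\frac{\pi i}{\tau^2}\prod_a\Big(\{\Delta_a\}_\tau-\frac{1+\eta_1}2\Big)\bigg],
\end{split}
\end{empheq}
with $\varsigma$ a root of unity independent of $\tau$ and $\check\Delta_a$.
\end{theorem}

Taking $N$ to be the smallest optimal $C$ times a large prime, we obtain
\begin{equation}\label{largeN}
\limsup_{N\to\infty}\frac1{N^2}\limsup_{\tau\to0}|\tau|^2\log|\cI|=G ,
\end{equation}
which is the value conjectured in \cite{AHL}. For $C=1$, \eqref{closed} gives the factor $N$ of \cite{GHLP0}. For $N=C=2$ and $N=C=3$ the prefactors have modulus $1/(2\sqrt2)$ and $\sqrt3/9$, as found from the standard solutions in \cite{GHLP}.

\section{Localization of the index}\label{sec:loc}

\subsection{An exact formula}

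Let $\cX=E^N$ and $P_i=e^{2\pi i\lambda_i}$. By \eqref{shift}, $\cZ e^{2\pi i\lambda\cdot y}$ is periodic on each branch of $\lambda$. For $t>0$ and $0<r\le\infty$ define
\begin{equation}\label{Omega}
\Omega=\cZ\,e^{2\pi i\lambda\cdot\sigma}\prod_i(du_i\wedge d\sigma_i),\qquad \sigma=y+\frac{it\,\bar\lambda}{1-|\lambda|^2/r^2},
\end{equation}
and extend $\Omega$ smoothly by zero to $|\lambda|\ge r$. We claim that
\begin{equation}\label{exact}
\cI=\kappa\int_\cX\ \sum_{\text{branches of }\lambda}\Omega .
\end{equation}

The form $\Omega$ is the pull-back of a holomorphic top form in $(u,\sigma)$, which is closed. Varying $t$ or $r$ therefore changes it by an exact form. Appendix \ref{app:count} shows that the integral converges absolutely and that the zeros and poles of the $P_i$ produce no boundary terms. So the integral is independent of $t$ and $r$, the case $r=\infty$ following by dominated convergence. For $r=\infty$ the sum over branches is
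\begin{equation*}
\sum_{k\in\mathbb Z^N}e^{2\pi ik\cdot y-2\pi t|\lambda+k|^2}
=\frac{e^{-2\pi t|\Im\lambda|^2}}{(2t)^{N/2}}\sum_{m\in\mathbb Z^N}e^{-2\pi i(y+m)\cdot\Re\lambda-\pi|y+m|^2/2t}.
\end{equation*}
As $t\to0$ this tends to the periodic delta function at $y=0$. No singularity lies there, because $\check\Delta_a\notin\mathbb Z$. The terms containing $t\,d\bar\lambda$ drop out, which proves \eqref{exact}.

From now on $r\le\frac14$, so that only one branch contributes. Let $\cU=\{|\lambda|<\frac14\}$. A \emph{piece} is a subset $\cW\subset\cU$ whose closure in $\cX$ is disjoint from that of $\cU\setminus\cW$. Its contribution $\cI_\cW=\kappa\int_\cW\Omega$ is again independent of $t$ and $r$.

Consider a solution that is non-degenerate modulo overall translations. Near it $\sum_i\lambda_i=0$ and the center of mass integrates to one. Letting $t\to\infty$ gives the usual BA term
\begin{equation}\label{BAterm}
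\kappa\,\cZ\big/\det(\partial\lambda_i/\partial u_j)_{i,j<N}.
\end{equation}

\subsection{Which solutions contribute}

Call $u\in\cX$ \emph{regular} if $u_{ij}\notin\{0,\pm\Delta_a\}$ for all $i\neq j$. Call $u$ a \emph{Bethe point} if it is a limit of regular configurations $u'$ that solve the twisted equations
\begin{equation}\label{twisted}
P(u_i')=e^{2\pi i\beta'(u_i')},\qquad\beta'\to0 .
\end{equation}
Here, near each point of $E$ occupied by $n$ of the $u_i$, the twist $\beta'$ is a polynomial of degree less than $n$, and its coefficients tend to zero. Every regular solution of the BAE, isolated or not, is a Bethe point.

\begin{proposition}\label{prop:vanish}
If the closure of a piece $\cW$ contains no Bethe point, then $\cI_\cW=0$.
\end{proposition}

This is an exact statement at finite $\tau$. It extends the rule of \cite{BM1}, that coincident holonomies do not contribute, to non-isolated solutions and to configurations where the $P_i$ are indeterminate. We prove it in Appendix \ref{app:vanish}.

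\subsection{The Cardy-like limit}\label{sec:pieces}

Appendix \ref{app:count} also gives the estimate
\begin{equation}\label{estimate}
|\tau|^2\log|\cI_\cW|\le\sup_\cW\gamma\cE-\gamma\epsilon_1+O(|\tau|).
\end{equation}

Suppose that points of $\cU$ have $x$-components converging to $x$ as $\tau\to0$. Group the indices $i$ into classes connected by the relations $x_{ij}\equiv\pm\tD_a$. For a class $S$, the internal factors cancel in $\prod_{i\in S}P_i$. By Appendix \ref{app:ell}, $|\tau|\log|\prod_{i\in S}P_i|$ tends to a non-zero multiple of $\sum_{i\in S,j\notin S}v'(x_{ij})$, so this sum vanishes.

Thus $x$ is a critical point of $\cE$ restricted to a cell on which $\cE$ is quadratic. There are finitely many cells, and each has at most one critical value. For small $\tau$ the set $\cU$ therefore splits into finitely many pieces, on each of which $\cE$ is within $o(1)$ of a single critical value.

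It remains to find which values can support Bethe points. The next two sections prove the following.

\begin{proposition}\label{prop:bound}
Let $u^{(n)}$ be Bethe points for $\tau_n\to0$, with $x^{(n)}\to x$. Then $\gamma\cE(x)\le N^2G$. If equality holds, then $x$ is a $C$-center configuration for an optimal $C$ dividing $N$, and $u^{(n)}$ lies within $o(|\tau_n|)$ of a standard solution.
\end{proposition}

\section{The spectral curve of a Bethe point}\label{sec:curve}

\subsection{The linear problem}

Set $\tq=e^{-2\pi i/\tau}$ and $X=e^{-2\pi iu/\tau}$, so that $E=\mathbb C^*/\tq^{\mathbb Z}$. A modular transformation allows us, without changing $P$, to take
\[
A(X)=\prod_j\vartheta(X/X_j),\qquad\vartheta(X)=\prod_{l\ge0}(1-\tq^lX)(1-\tq^{l+1}/X).
\]
Let $V_\alpha$ be the space of holomorphic functions with $\psi(\tq X)=\alpha X^{-N}\psi(X)$. Then $A\in V_{\alpha_0}$ for some $\alpha_0$. Choose $\delta_a$ with $\delta_1\delta_2\delta_3=1$, $\delta_3/\delta_2=e^{-2\pi i\Delta_1/\tau}$ and $\delta_1/\delta_3=e^{-2\pi i\Delta_2/\tau}$. The Hirota linear problem is
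\begin{equation}\label{hirota}
\sum_az_a\,A(\delta_aX)\,\psi(X/\delta_a)=0,\qquad\psi\in V_\alpha .
\end{equation}

Since Bethe points can be singular, we construct solutions indirectly. For $f\in\mathbb Z^3$ put $A_f(X)=A(\delta^{-f}X)$ and $|f|=\sum_af_a$. For unknowns $\psi_m$ with $m\in\mathbb Z_{\ge0}^3$ and $|m|=k$, consider the system
\begin{equation}\label{system}
\sum_aA_{m-e_a}\psi_{m+e_a}=0\qquad(m\in\mathbb Z^3_{\ge0},\ |m|=k-1).
\end{equation}
A solution of \eqref{hirota} gives the solution $\psi_m(X)=z^m\psi(\delta^{-m}X)$. The entries of the matrix of \eqref{system} are the edges of a patch of the honeycomb lattice. Its hexagons are labelled by $f\in\mathbb Z^3_{\ge0}$ with $|f|=k-2$. We claim that at a Bethe point
\begin{equation}\label{star}
\text{every maximal minor of \eqref{system} is divisible by }\textstyle\prod_{\text{hexagons}}A_f .
\end{equation}

At a zero of $A_f$, the three equations $m=f+e_a$ involve only three unknowns. Their determinant is $(A_++A_-)(\delta^{-f}X)$. Now fix a small disc in $X$ and take $u'$ as in \eqref{twisted}. We may take $u'$ generic, so that the zeros of the various $A_f$ are simple and distinct.

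The patch is planar, so we can multiply its edges by monomials in the functions $e^{\pm2\pi i\beta'}$ in such a way that each of these determinants becomes proportional to $A_-+e^{2\pi i\beta'}A_+$. This vanishes at the zeros of $A_f$, and hence so does every maximal minor. Divisibility survives the limit $\beta'\to0$, which proves \eqref{star}.

\subsection{The curve}\label{sec:spec}

Take a sequence as in Proposition \ref{prop:bound} and a non-principal ultrafilter. On sequences with $|a_n|\le e^{O(1/|\tau_n|)}$ define
\[
\val a=-\lim\frac{|\tau_n|\log|a_n|}{2\pi\sin\arg\tau}.
\]
The quotient by the sequences of infinite valuation is Robinson's field $K$, which is complete and algebraically closed \cite{LR,Lux}. In $K$ we have $\val\tq=1$ and $\val X_j=x_j$. The numbers $d_a=\val\delta_a$ satisfy
\begin{equation}\label{dd}
(d_3-d_2,\ d_1-d_3,\ d_2-d_1)\equiv(\tD_1,\tD_2,\tD_3)\pmod{\mathbb Z^3}.
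\end{equation}
Property \eqref{star} passes to $K$, because the Laurent coefficients of the quotients can be bounded on a circle whose valuation avoids the zeros. We now work on the Tate curve $E=K^*/\tq^{\mathbb Z}$. By \eqref{generic}, each $\delta_a/\delta_b$ with $a\ne b$ has infinite order there.

Let $\cK_k^\alpha$ be the bundle on $E$ of local solutions of \eqref{system} for which $\psi_m(\delta^mX)$ transforms like $V_\alpha$. It has rank $k+1$, since the row $m_3=0$ determines the other unknowns. The unknowns have degree $N$ and the equations have degree $2N$. Therefore \eqref{star} gives
\begin{equation}\label{deg}
\deg\cK_k^\alpha\ge N\tfrac{(k+1)(k+2)}2-Nk(k+1)+N\tfrac{k(k-1)}2=N ,
\end{equation}
with equality exactly when $\prod A_f$ is the greatest common divisor of the minors.

The commuting shifts $(Z_a\psi)_m(X)=\psi_{m+e_a}(\delta_aX)$ map $\cK_k^\alpha$ to a translate of $\cK^\alpha_{k-1}$. The kernel of $Z_3$ is supported on the row $m_3=0$, where $\psi_m=(-1)^{m_1}g(X)A_{m+e_3}(X)$. For $k\ge N$ these translates of $A$ have no common zero, so $g$ is holomorphic. In the same way, each $\ker Z_a$ is a line bundle of degree zero. It is trivial only at $\alpha=\alpha_a:=\alpha_0\delta_a^N$ modulo $\tq^{\mathbb Z}$.

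It follows that $\deg\cK^\alpha_k$ is non-increasing in $k$. By \eqref{deg} it is eventually constant, and the $Z_a$ are then surjective. Fix such a large $k$.

Multiplication by $X$ identifies $\alpha$ with $\tq\alpha$ and rescales $Z_a$ by $\delta_a$. Let $M_k$ be the direct image on $E^\vee=K^*/\tq^{\mathbb Z}$, with generic fibre $H^0(\cK_k^\alpha)$. Its rank is at least $N$. For $\ker Z_a$, the zeroth direct image vanishes and the first is a skyscraper of length one at $\alpha_a$. Hence $Z_a:M_k\to M_{k-1}$ is injective. Its determinant vanishes only at $\alpha_a$, and at most to first order.

Consider a component of degree $d$ of the characteristic curve of $Z_2^{-1}Z_1$. The product of its eigenvalues has multiplier $(\delta_1/\delta_2)^d$ and divisor $l[\alpha_1]-l[\alpha_2]$ for some $l\ge0$. Abel's theorem gives $d=lN$. The integers $l$ of all the components, counted with multiplicity, add up to at most one. So there is a single reduced component, and it has degree $N$. In particular
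\begin{equation}\label{ranks}
\deg\cK_k^\alpha=N,\qquad h^0(\cK_k^\alpha)=N,\quad h^1(\cK_k^\alpha)=0\quad\text{for generic }\alpha .
\end{equation}

Let $\pi:\Sigma\to E^\vee$ be the normalization of this curve. The joint eigenvectors of the commuting operators $Z_3^{-1}Z_a$ have the form $z^m\psi(\delta^{-m}X)$. Thus $\Sigma$ parametrizes solutions of \eqref{hirota}. There are three points $\infty_a\in\Sigma$ such that $z_a/z_b$ has divisor $\infty_a-\infty_b$.

\subsection{A chain of Darboux transformations}\label{sec:darboux}

Suppose $(z,\psi)$ and $(z',\psi')$ both solve \eqref{hirota}. The vectors $(z_a\psi(X/\delta_a))_a$ and $(z_a'\psi'(X/\delta_a))_a$ are orthogonal to $(A(\delta_aX))_a$. Their cross product therefore defines a meromorphic function $\psi''$ by
\begin{equation}\label{cross}
\psi''(X)A(\delta_aX)=z_bz_c'\,\psi(X/\delta_b)\psi'(X/\delta_c)-z_cz_b'\,\psi(X/\delta_c)\psi'(X/\delta_b),
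\end{equation}
with $(a,b,c)$ cyclic. Substitution gives $\sum_az_a'\psi(\delta_aX)\psi''(X/\delta_a)=0$. This is \eqref{hirota} with $(A,\psi,z)$ replaced by $(\psi,\psi'',z')$. The ratio of the two multipliers is still $\alpha'/\alpha_0$.

Given points $\mathfrak p_1,\mathfrak p_2,\dots$ of $\Sigma$, iteration yields $\psi^{(0)}=A,\psi^{(1)},\psi^{(2)},\dots$, where $(\psi^{(j-1)},\psi^{(j)})$ solves \eqref{hirota} with $z=z(\mathfrak p_j)$. The Desnanot--Jacobi identity solves the recursion \eqref{cross} in Crum's form:
\begin{equation}\label{crum}
\psi^{(j)}=\pm\det\big[\psi_m(X;\mathfrak p_i)\big]_{i\le j;\ |m|=j-1,\ m_3=0}\Big/\prod_{f_1+f_2=j-2}A_{(f_1,f_2,-1)} ,
\end{equation}
where $f_1,f_2\ge0$.

These determinants are non-zero when the $\mathfrak p_i$ are distinct points of the characteristic curve. Otherwise there would be a minimal linear relation among the columns, unique once one coefficient is set to 1. By uniqueness, its coefficients change by constant factors under $X\to\tq X$ and under $X\to X\delta_2/\delta_1$. They then have no zeros or poles, so they are monomials. Comparing the constant factors shows that two of the points coincide.

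Now take $k+1-N$ fixed generic points, followed by the $N$ points of $\pi^{-1}(\alpha)$. We claim that
\begin{equation}\label{translate}
\text{the zeros of $\psi^{(k+1)}$ are $X=\alpha X_i'$, with $X'_1,\dots,X'_N$ independent of $\alpha$,}
\end{equation}
and that it has no poles.

The Pl\"ucker coordinates of $\cK_k^\alpha$ are the complementary minors of \eqref{system} divided by their greatest common divisor. The minor complementary to the row $m_3=0$ is triangular and equals $\prod_{|m|=k-1}A_{m-e_3}$. By \eqref{ranks}, the corresponding coordinate is the denominator of \eqref{crum}. So $\psi^{(k+1)}$ is the wedge product of the $k+1$ solutions, viewed as a section of the determinant bundle.

The fixed solutions span a direct sum of line bundles of degree zero. The quotient by this sum has rank $N$ and degree $N$. For generic $\alpha$ it has $h^1=0$ and exactly $N$ sections, which are independent at a generic point of $E$. Each subsheaf therefore has degree at most its rank, so the quotient is torsion-free and semistable. By Atiyah's classification \cite{Ati} it is filtered by line bundles of degree one. Each of these has one section, whose zero moves in proportion to $\alpha$. This proves \eqref{translate}.

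\section{The action of a Bethe point}\label{sec:trop}

\subsection{The action is an area}

Let $g$ be meromorphic with $g(\tq X)=\alpha X^{-N}g(X)$. Its valuation at a generic point of the circle $\val X=x$ is given by
\begin{equation}
-\val g=\tfrac N2x^2-\big(\val\alpha+\tfrac N2\big)x+\text{const}+\hat g(x),\qquad\hat g(x)=-\tfrac12\sum_j\pm B_2(\{x-x_j\}).
\end{equation}
The sum runs over the valuations of the zeros ($+$) and poles ($-$). The function $\hat g$ is periodic and has mean zero. Define
\[
\langle f,g\rangle=\int_0^1f(x)\sum_a\big[g(x+\tD_a)-g(x-\tD_a)\big]dx .
\]
Since $\int_0^1B_2(\{x\})B_1(\{x+s\})dx=-\frac13B_3(\{s\})$, we have
\begin{equation}\label{EA}
\langle\hat A,\partial_x\hat A\rangle=-\cE(x_1,\dots,x_N).
\end{equation}

Put $w=\val\alpha$. Up to a common term, minus the valuations of the three terms of \eqref{hirota} are
\begin{equation}
\theta_a=\zeta_a+\hat A(x+d_a)+\hat\psi(x-d_a),\qquad\zeta_a=-\val z_a+(w-\val\alpha_0)d_a+Nd_a^2 .
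\end{equation}
The vector $\zeta\in\mathbb R^3/\mathbb R(1,1,1)$ is invariant under $\alpha\to\tq\alpha$. It is the same function of $\mathfrak p_j$ at every step of the Darboux chain.

The three terms add to zero, so two of the $\theta_a$ are equal at each point. Along any piecewise linear family we therefore have, almost everywhere,
\[
\theta\wedge\dot\theta:=\sum_{\rm cyclic}(\theta_a\dot\theta_b-\theta_b\dot\theta_a)=0 .
\]
Integrate this over $x$. The mixed terms containing $\zeta$ vanish because the hatted functions have mean zero. The terms mixing $\hat A$ and $\hat\psi$ depend only on $d_a+d_b$ and cancel by antisymmetry. Using \eqref{dd}, what remains is
\begin{equation}\label{steinberg}
\zeta\wedge\dot\zeta=\langle\hat\psi,\dot{\hat\psi}\rangle-\langle\hat A,\dot{\hat A}\rangle .
\end{equation}

We apply this twice to the chain of Section \ref{sec:darboux}. First let the dot be $\partial_x$. The left side is zero, so $\langle\hat\psi^{(j)},\partial_x\hat\psi^{(j)}\rangle=-\cE$ for all $j$. Next let the dot be $\partial_w$, with $\alpha$ moving along the skeleton of $E^\vee$, and sum over the last $N$ steps. The first function of this part of the chain does not depend on $w$. By \eqref{translate}, the last depends only on $x-w$. Hence
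\begin{equation}\label{pointwise}
\sum_{\mathfrak p\in\pi^{-1}(\alpha)}\zeta\wedge\partial_w\zeta=\cE .
\end{equation}

We use the slope formula for non-Archimedean curves \cite{BPR}. The curve $\Sigma$ has a skeleton, which is a connected metric graph with three legs running to the $\infty_a$. The functions $w$ and $\val(z_a/z_b)$ are locally constant off the skeleton. On each edge they are linear with integer slope, and the outgoing slopes add to zero at each vertex.

Let $C_e$ be the slope of $w$ on an oriented edge $e$ of length $\ell_e$. The local degree of $\pi$ along $e$ is $|C_e|$. Integrating the degree of $\pi$ and \eqref{pointwise} over $0<w<1$ gives
\begin{equation}\label{NE}
N=\sum_eC_e^2\ell_e,\qquad\cE=\sum_eC_e\int_e\zeta\wedge d\zeta .
\end{equation}

Set $\zeta_3=0$ by a common shift. Then $\zeta$ maps the skeleton to a balanced graph in the plane, with three legs in the directions $-e_a$. Such a graph is the corner locus of a convex function $\max_p(s_p\cdot\zeta+c_p)$, where $p$ labels the faces and $\sum_as_{p,a}=1$. Crossing an edge from right to left, $s$ jumps by $(\dot\zeta_3-\dot\zeta_2,\dot\zeta_1-\dot\zeta_3,\dot\zeta_2-\dot\zeta_1)$, and overlapping edges add. The three unbounded faces have $s=e_a$. The bounded faces have all $s_{p,a}>0$.

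Let $\varphi_p$ be the winding number of the cycle $\sum_eC_e[e]$ around the face $F_p$. It jumps by $C_e$ across $e$. By \eqref{dd}, $s$ jumps by $C_e\tD$ modulo $\mathbb Z^3$. For every bounded face we conclude that $s_{p,a}=\{\varphi_p\tD_a\}$ and $\varphi_p\ne0$. Together with \eqref{NE}, this gives
\begin{empheq}[box=\fbox]{equation}\label{area}
\cE=2\sum_p\varphi_p\Area(F_p),\qquad\frac{\Pi_p}{\varphi_p^3}=\epsilon_{|\varphi_p|},\qquad\Pi_p:=s_{p,1}s_{p,2}s_{p,3}.
\end{empheq}

\subsection{An isoperimetric inequality}

For adjacent faces, let $\ell_{pp'}$ be the length of their common edge divided by $|s_p-s_{p'}|$, in the coordinates $(s_1,s_2)$. Define
\[
B(f,g)=\sum_{\{p,p'\}}\ell_{pp'}(f_p-f_{p'})(g_p-g_{p'}).
\]
Equation \eqref{NE} gives $B(\varphi,\varphi)\le N$, by the Cauchy--Schwarz inequality wherever edges overlap.

Let $f_p=\max(0,\operatorname{sgn}(\gamma)\varphi_p)$ and $G_0=G/|\gamma|$. Let $\mathcal P$ be the set of faces with $f_p>0$, and put $\mathcal A=2\sum_pf_p\Area(F_p)$. Then
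\begin{equation}\label{inputs}
\operatorname{sgn}(\gamma)\,\cE\le\mathcal A,\qquad B(f,f)\le N,\qquad\Pi_p\le G_0f_p^3\quad(p\in\mathcal P).
\end{equation}
We show that $\mathcal A\le G_0N^2$. We may assume that $\mathcal P$ is non-empty.

Let $g$ vanish outside $\mathcal P$ and solve the discrete Dirichlet problem
\begin{equation}
\sum_{p'}\ell_{pp'}(g_p-g_{p'})=2\Area(F_p)\qquad(p\in\mathcal P).
\end{equation}
Then $g>0$ on $\mathcal P$, $\mathcal A=B(f,g)$, and $B(g,g)=2\sum_pg_p\Area(F_p)$.

Let $F_p^g$ be the region where the term $p$ dominates in $\mathcal F_g=\max_p(s_p\cdot\zeta+g_p)$. Its support function in the direction $s_{p'}-s_p$ is at most $g_p-g_{p'}$. For $p\in\mathcal P$, the mixed area of $F_p^g$ and $F_p$ is therefore at most $\Area(F_p)$. Minkowski's inequality gives
\begin{equation}\label{mink}
\Area(F_p^g)\le\Area(F_p).
\end{equation}

The volume $\int(\mathcal F_g-\max_a\zeta_a)$ is homogeneous of degree three in $g$. It therefore equals $\frac13\sum_pg_p\Area(F_p^g)$. It can only decrease if we keep a single bounded face $p$, and it is then the volume $g_p^3/(6\Pi_p)$ of a tetrahedron. With \eqref{mink},
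\begin{equation}\label{alex}
g_p^3/\Pi_p\le2\sum_{p'}g_{p'}\Area(F_{p'}^g)\le B(g,g)\qquad(p\in\mathcal P).
\end{equation}

Put $\varrho=\max_{\mathcal P}g_p/f_p$, so that $B(g,g)\le\varrho\mathcal A$. Equations \eqref{inputs} and \eqref{alex} give $\varrho^3\le G_0\varrho\mathcal A$. The Cauchy--Schwarz inequality gives $\mathcal A^2\le B(f,f)B(g,g)\le N\varrho\mathcal A$. Thus
\begin{equation}
\mathcal A^2\le N^2\varrho^2\le N^2G_0\mathcal A .
\end{equation}
This proves the inequality in Proposition \ref{prop:bound}.

\subsection{The case of equality}\label{sec:equality}

Equality in \eqref{inputs} excludes bounded faces outside $\mathcal P$. Equality in \eqref{mink} and \eqref{alex} leaves a single bounded face $p$, and $|\varphi_p|$ is optimal. The planar graph is then a triangle with three legs. We show that $\Sigma$ has genus one and deduce that $A$ is standard.

Consider the affine lattice of pairs $(\varphi,s)$ with $\varphi\in\mathbb Z$, $s\equiv\varphi\tD$ modulo $\mathbb Z^3$, and $\sum_as_a=1$. Its difference vectors are the possible slopes of edges. The tetrahedron with vertices $(0,e_a)$ and $(\varphi_p,s_p)$ contains no other lattice point. Indeed, such a point would have $\varphi=t\varphi_p$ with $0<t<1$ and $s_a\ge ts_{p,a}$, strictly for some $a$. This would contradict optimality.

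Hence each edge of the planar graph has a primitive slope, and the slopes at each vertex generate a saturated sublattice of rank two. By \eqref{generic}, slopes that are parallel in the plane are proportional in the lattice, and edges contracted by $\zeta$ have zero slope. So each planar edge is covered by just one edge of the skeleton.

Near any point of the triangle, choose a monomial in $\alpha$, $z_1/z_3$, $z_2/z_3$ with slope one along the triangle. At a vertex, choose it also to have slope zero along the leg. This monomial maps the corresponding region of $\Sigma$ onto an annulus by a finite map of degree one, hence isomorphically. Thus $\Sigma$ is a cycle of annuli. It has genus one, and $(\alpha,z)$ embeds it.

It follows that $M_k=\pi_*\mathcal M$ for the line bundle $\mathcal M$ of eigenvectors. The Fourier--Mukai transform sends rank and degree $(k+1,N)$ to $(N,-k-1)$ \cite{Muk}. Since the first direct image is torsion and $\pi$ is unramified, $\deg\mathcal M=\deg M_k\ge-k-1$.

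The component $\psi_{(0,0,k)}$ is a section of $\mathcal M^{-1}$ that vanishes to order $k$ at $\infty_3$. After removing this zero, $\psi(X;\mathfrak p)$ defines an effective divisor on $E\times\Sigma$. It has degree $N$ in $X$, degree $d\le1$ in $\mathfrak p$, and self-intersection $2(Nd-\deg\pi)=2N(d-1)$. On an abelian surface this number is non-negative. So $d=1$, and the divisor is the graph of a map $E\to\Sigma$ of degree $N$.

The zeros of $\psi(X;\infty_3)$ therefore form a coset of a subgroup of order $N$. At $z_3=0$, \eqref{hirota} says that the divisor of $\psi(X)/A(X/\delta_3)$ is invariant under a translation of infinite order, so it is empty. Hence $A$ is standard over $K$. Its valuations form a $C$-center configuration with $C\mid N$, and $\cE=N^2\epsilon_C$ shows that $C$ is optimal. The ultrafilter was arbitrary, so Proposition \ref{prop:bound} follows.

\section{The SU($N$) index}\label{sec:index}

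\subsection{Asymptotic behavior}

Split $\cU$ into pieces as in Section \ref{sec:pieces}. By Proposition \ref{prop:bound}, for small $\tau$ a piece whose critical value has $\gamma\cE>N^2G$ has no Bethe point in its closure. By Proposition \ref{prop:vanish} it contributes zero. The other pieces obey \eqref{estimate}, which proves \eqref{bound}. If no optimal $C$ divides $N$, the pieces with $\gamma\cE=N^2G$ also contribute zero, and the inequality is strict.

Suppose exactly one optimal $C$ divides $N$. Appendix \ref{app:standard} shows that the $C$-center configurations are non-degenerate critical points of $\cE$ modulo translations. Their neighborhoods therefore form separate pieces. The rest of the level $\gamma\cE=N^2G$ contributes zero, and lower levels are suppressed by $e^{-c/|\tau|^2}$.

The same appendix shows that all solutions near the $C$-center configurations are uniformly non-degenerate, so \eqref{BAterm} applies to them. Those with coincident holonomies have $\cZ=0$. The others are Bethe points. By Proposition \ref{prop:bound} they lie within $o(|\tau|)$ of standard solutions, and by non-degeneracy they are standard. Their sum $\cI_C$ is evaluated in Appendix \ref{app:standard} and is given by the right side of \eqref{closed}. In particular it does not cancel. This proves \eqref{dominance} and completes the proof of the theorem.

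\subsection{Comparison with the effective potential}\label{sec:example}

We now show that $\max_x\gamma\cE$ can exceed $N^2G$ at order $N^2$. Take $\gamma<0$ and
\[
\tD=(\mathsf a,\ \mathsf b,\ 1-\mathsf a-\mathsf b),\qquad\mathsf a=\tfrac3{100},\qquad\mathsf b=\tfrac2{11}-\tfrac{\mathsf a}2 .
\]

For $C\le33$, $\epsilon_C$ is negative only if some fraction $m/C$ lies in $(\mathsf b,\mathsf a+\mathsf b)$. In that case
\[
-\epsilon_C=\Big(\frac1C-\mathsf a\Big)\Big(\frac mC-\mathsf b\Big)\Big(\mathsf a+\mathsf b-\frac mC\Big)\le\Big(\frac1C-\mathsf a\Big)\frac{\mathsf a^2}4 .
\]
The interval lies inside $(\frac16,\frac15)$, so $C\ge11$. Its midpoint is $\frac2{11}$, so $C=11$ saturates the inequality and $-\epsilon_{11}>10^{-5}$. For $C\ge34$ we have $|\epsilon_C|\le1/(27C^3)<10^{-6}$. Hence $C=11$ is the unique optimal value.

Up to an additive constant, $v$ is the periodized convolution of the indicator functions of centered intervals of lengths $\mathsf a$, $\mathsf b$ and $\mathsf a+\mathsf b$. This convolution equals $\mathsf{ab}$ at $0$, $\mathsf a/11$ at $\pm\frac1{11}$, and $\mathsf a^2/8$ at $\pm\frac2{11}$. It vanishes at the other multiples of $\frac1{11}$.

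Place a fraction $\frac1{11}(1+\varepsilon\cos j\theta)$ of the holonomies at $j/11$, with $\theta=10\pi/11$. Then
\[
\frac{\cE}{N^2}=\epsilon_{11}+\frac{\varepsilon^2\mathsf a}{22}\Big(\mathsf b+\frac2{11}\cos\theta+\frac{\mathsf a}4\cos2\theta\Big)+O(1/N).
\]
The bracket is $0.16682-0.17445+0.00631<0$ to five decimals. All these inequalities are strict, so they hold on an open set of $\tD$. On that set, for large $N$, the maximum of the integrand exceeds the bound \eqref{bound} by a factor $e^{cN^2/|\tau|^2}$.

\section{Discussion}\label{sec:disc}

Non-standard solutions are needed to reconstruct the index exactly \cite{GHLP,BR}. We have shown that, at every rank, they cannot make it grow faster than the $C$-center bound. Whenever exactly one optimal $C$ divides $N$, their relative contribution is $O(e^{-c/|\tau|^2})$. This is much smaller than the $O(e^{-c/|\tau|})$ corrections within the standard contributions themselves.

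Section \ref{sec:example} shows that the growth of the index cannot in general be read off from the extremum of the effective potential. A related effect is known: an individual saddle can drop out because its Chern--Simons partition function vanishes \cite{AZ}. Here the global extremum drops out, and Proposition \ref{prop:vanish} makes the cancellation exact.

The main open problem concerns ranks that are not divisible by an optimal $C$. Replacing $\limsup_{N\to\infty}$ by a limit in \eqref{largeN}, as the full conjecture of \cite{AHL} requires, needs a lower bound for these ranks. This calls for a proof that the contributions of certain continuous families do not vanish, which we have not given. Equation \eqref{area} expresses their exponents as areas and may help. We have also not treated $p\ne q$, or chemical potentials outside \eqref{generic}. In particular, we have not treated the boundary case of real $\Delta_{1,2}$ used in \cite{AHL}.

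\appendix
\section{Elliptic functions}\label{app:ell}

We use the standard expansions collected in Appendix A of \cite{GHLP}. For $u=x+\tau y$ put $\{u\}_\tau=\{x\}+\tau y$. For bounded $y$ and $x$ away from $\mathbb Z$, the following hold up to $O(e^{-c/|\tau|})$ and multiples of $2\pi i$:
\begin{align*}
\log\widetilde\Gamma(u;\tau)&=2\pi iQ(\{u\}_\tau;\tau),\qquad Q(u;\tau)=-\frac{B_3(u)}{6\tau^2}+\frac{B_2(u)}{2\tau}-\frac{5B_1(u)}{12}+\frac\tau{12},\\
-\log\big[\widetilde\Gamma(u;\tau)\widetilde\Gamma(-u;\tau)\big]&=-\frac{2\pi i}\tau B_2(\{u\}_\tau)-\frac{\pi i\tau}3,\\
2\log(q;q)_\infty&=-\frac{\pi i}6\Big(\tau+\frac1\tau\Big)-\log(-i\tau).
\end{align*}
Likewise $\log|\theta_1(u;\tau)|=\Re[-\pi iB_2(\{x\})/\tau]+O(1)$, up to a term independent of $u$.

Near integer $x$ the corrections are fixed functions of $u/\tau$, bounded above and below apart from their zeros and poles. The function $\widetilde\Gamma(u;\tau)$ has order $k-1$ at $u=k\tau$. For small $x$, the exponential of the second line is obtained by replacing $B_2(\{u\}_\tau)$ with $u^2+\frac16$ and multiplying by $-4\sin^2(\pi u/\tau)$.

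\section{Singular solutions}

\subsection{Power counting}\label{app:count}

Fix $u^0\in\cX$. Call its distinct entries \emph{sites} $\mu$, with multiplicities $n_\mu$. Two sites are adjacent if they differ by $\pm\Delta_a$, and a \emph{cluster} is a connected set of sites. By \eqref{generic}, each cluster is a finite subset of a triangular lattice. Write $u_i=u_i^0+\xi_i$.

Suppose $u^0_{ij}+\Delta_a\in k\tau+\mathbb Z$, so that $k=y_i-y_j+\check\Delta_a$. Then $\cZ$ has order $k-1$ in $\xi_{ij}$, while $\prod_l|P_l|^{y_l}$ has order $y_j-y_i$. Near $u^0$ we therefore have
\begin{equation}\label{model}
|\cZ|\prod_l|P_l|^{y_l}\asymp\prod_{i\ne j,\ u_i^0=u_j^0}|\xi_{ij}|\ \prod_a\ \prod_{u^0_j=u^0_i+\Delta_a}|\xi_{ij}|^{-c_a},\qquad c_a=1-\check\Delta_a .
\end{equation}
Adding a linear function on the lattice to the exponents $y_l$ replaces the $c_a$ by \emph{any} real numbers with $\sum_ac_a=1$.

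Blow up the diagonals $\{\xi_i=\xi_j:\,i,j\in S\}$ for all sets $S$ of at least two holonomies in one cluster. The result has a normal crossing boundary, with one component $w_S=0$ for each $S$ \cite{DP}. Let $m_\mu$ be the multiplicities of $S$. Along $w_S=0$, the product of \eqref{model} and $|d^Nu|$ behaves as $|w_S|^{o(S)}|dw_S/w_S|$, where
\begin{equation}
\begin{split}
o(S)&=|S|-1+\sum_\mu m_\mu(m_\mu-1)-\sum_{a,\mu}c_am_\mu m_{\mu+\Delta_a}=\sum_ac_aT_a-1,\\
T_a&=\tfrac12\sum_\mu(m_\mu-m_{\mu+\Delta_a})^2 .
\end{split}
\end{equation}
Each $T_a$ is a positive integer. It equals 1 only if $m$ is the indicator function of a segment in the direction $\Delta_a$, which happens for at most one $a$. For $c_a=1-\check\Delta_a>0$ this gives $o(S)>0$.

The forms $d\bar\lambda_i$ have logarithmic poles, and the $\lambda_i$ grow logarithmically. So $\Omega$ is bounded by $\prod_S|w_S|^{o(S)-2}$ times powers of logarithms, and is integrable. The boundary terms on $|w_S|=\varepsilon$ in Stokes' theorem vanish as $\varepsilon\to0$. The density \eqref{model} is also locally square integrable.

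In the variables $u/\tau$, only finitely many local models occur as $\tau\to0$, and $\cX$ is covered by $O(|\tau|^{-N})$ balls of fixed small radius. By Appendix \ref{app:ell}, on each ball the constant in \eqref{model}, multiplied by $|\kappa|$, is at most $\exp[\gamma(\cE-\epsilon_1)/|\tau|^2+O(1/|\tau|)]$. This proves \eqref{estimate}.

\subsection{Proof of Proposition \ref{prop:vanish}}\label{app:vanish}

We let the twist vary and show that the resulting residue class is supported on limits of regular solutions.

Let $\cY\to\cX$ be the vector bundle of rank $N$ whose fibre is the space of functions $\beta$ on the divisor of $A$. Locally, $\beta$ is a polynomial of degree less than $n_\mu$ at each site. Put $\beta_i=\beta(u_i)$. Let $\rho:\cX'\to\cX$ be a smooth modification on which the $P_i$ are holomorphic maps to $\mathbb P^1$, and let $\cY'$ be the pull-back of $\cY$. Define
\[
\Lambda'=\{P_i=e^{2\pi i\beta_i}\text{ for all }i\}\subset\cY',\qquad\Lambda=\rho(\Lambda').
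\]
Let $\Lambda_0$ be the closure of the part of $\Lambda$ over regular configurations. The Bethe points are $\Lambda_0\cap\{\beta=0\}$.

\paragraph{The class.}
Stratify $\cX$ by the pattern of sites and clusters. A stratum with $s$ clusters has dimension $s$. For each cluster, the product of its $P_i$ is holomorphic and non-zero near the stratum. So the part of $\Lambda$ over the stratum satisfies the $s$ independent equations
\begin{equation}\label{com}
\prod_{i\in\text{cluster}}e^{2\pi i\beta_i}=\prod_{i\in\text{cluster}}P_i .
\end{equation}
Hence $\Lambda$ has codimension at least $N$.

Near $\Lambda'$ the $P_i$ are units. The form $\cZ\,d^Nu$ is then square integrable by Appendix \ref{app:count}, and therefore holomorphic. Replace $\lambda_i$ by $f_i=\lambda_i-\beta_i$ in \eqref{Omega}, and $d\sigma$ by $\bar\partial\sigma$. This gives a smooth $\bar\partial$-closed $(0,N)$-form on $\cY'$ with values in $K_{\cX'}\otimes\mathcal L$. Here $\mathcal L$ is the line bundle with multipliers $e^{2\pi i\beta_i}$ under $u_i\to u_i-\tau$, which is trivial at $\beta=0$.

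Shrinking $r$ provides a primitive away from $\Lambda'$. The form thus defines a local cohomology class $\Psi\in H^N_{\Lambda'}(\cY',K_{\cX'}\otimes\mathcal L)$. Over a small open subset of $\cY$ we can deform $y$ to zero in $\sigma$. This identifies $\Psi$ with a constant multiple of the Koszul class $[\cZ\,d^Nu/f_1\cdots f_N]$.

We use two standard facts. First, $R\rho_*K_{\cX'}=K_\cX$ \cite{GR}, which gives
\[
H^N_{\rho^{-1}\Lambda}(\cY',K_{\cX'}\otimes\mathcal L)=H^N_\Lambda(\cY,K_\cX\otimes\mathcal L),
\]
and likewise over open subsets of $\cY$. Second, local cohomology of a line bundle along an analytic set vanishes in degrees below its codimension \cite{Sch}. So $\Psi$ is a section of a sheaf on $\cY$, and it vanishes wherever its support lies in an analytic set of dimension less than $N$.

We now show that $\Psi$ vanishes off $\Lambda_0$, treating the strata in order of decreasing dimension.

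\paragraph{Clusters with one site.}
Suppose every cluster is a single site. Then $P$ is holomorphic and non-zero near each site. Write $\frac1{2\pi i}\log P-\beta\equiv\sum_{l<n_\mu}g_{\mu l}\,\xi^l$ modulo $A$. The $f_i$ are obtained from the $g_{\mu l}$ by Vandermonde matrices, and $\cZ$ is divisible by their determinant. By the transformation law for residues, $\Psi$ is supported on $\{g_{\mu l}=0\}$. This set is a graph over $\cX$, so regular configurations are dense in it and it lies in $\Lambda_0$.

\paragraph{Clusters with several sites.}
Label the $\Delta_a$ so that the cluster is not contained in a line of direction $\Delta_3$. We use the function that appears in the Toda form of Fay's identity:
\[
R(u)=\frac{A(u+\Delta_1)A(u+\Delta_2)}{A(u)A(u-\Delta_3)},\qquad R(u+\Delta_3)=-P(u)R(u).
\]
On the stratum, $R$ has order $D_\mu(n)=n_{\mu+\Delta_1}+n_{\mu+\Delta_2}-n_\mu-n_{\mu-\Delta_3}$ at $\mu$. Choose an occupied site $\mu$ with $\mu+\Delta_1$ and $\mu+\Delta_2$ empty, so that $D_\mu(n)<0$. Let $\mu_j=\mu_0+j\Delta_3$, for $0\le j<L$, be the maximal run of occupied sites through it. Define
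\[
F=\oint\frac{d\xi}{2\pi i}\,(\xi-\bar\xi)^{l}\sum_{j=0}^Lb_j(\xi)R(\mu_j+\xi),\qquad b_0=1,\quad b_{j+1}=b_j\,e^{-2\pi i\beta(\mu_j+\xi)} .
\]
Here $\bar\xi$ is the mean of the $\xi_i$ in the cluster, $l=-1-\min_jD_{\mu_j}(n)\ge0$, and the contour is a small fixed circle. The function $F$ is holomorphic on an open subset of $\cY$.

On the stratum, $F$ is a non-trivial linear combination of distinct monomials in the $e^{2\pi i\beta(\mu_j+\bar\xi)}$. These values are unconstrained by \eqref{com}, since the cluster has a site outside the run. So $F=0$ cuts the locus \eqref{com} down to dimension less than $N$. It is therefore enough to prove that $F\Psi=0$.

At regular configurations, the residues of consecutive terms combine to give
\[
F=\sum_iF_i\,(1-e^{2\pi if_i}),\qquad F_i=(\text{holomorphic})\times\frac{A(u_i+\Delta_1)A(u_i+\Delta_2)}{A'(u_i)A(u_i-\Delta_3)} .
\]
Each $f_i$ annihilates the Koszul class. So $F\Psi=0$ follows once we show that $F_i\cZ\,d^Nu$ is square integrable, and hence holomorphic, near $\Lambda'$. The $P_l$ are units there, so we may use \eqref{model} with $c=(\frac{1+\varepsilon}2,\frac{1+\varepsilon}2,-\varepsilon)$ for small $\varepsilon>0$.

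If $i\notin S$, the order is at least $\frac12(T_1+T_2)-1-O(\varepsilon)$, which is positive. If $i\in S$ sits at $\mu$, the factor $F_i$ adds at least $D_\mu(m)+1$. The order is then at least
\begin{equation}\label{order}
\tfrac12(T_1+T_2)+D_\mu(m)+\varepsilon\big(\tfrac12(T_1+T_2)-T_3\big).
\end{equation}
Write $-D_\mu(m)=(m_\mu-m_{\mu+\Delta_1})+(m_{\mu+\Delta_1+\Delta_2}-m_{\mu+\Delta_2})$. The two brackets lie on different lines of direction $\Delta_1$, and each is at most the contribution of its line to $T_1$. Hence $T_1\ge-D_\mu(m)$, and likewise $T_2\ge-D_\mu(m)$.

Equality in both forces $S$ to be a pair at $\mu$ and $\mu+\Delta_1+\Delta_2$. In that case $T=(2,2,1)$ and \eqref{order} equals $\varepsilon$. So \eqref{order} is always positive for small $\varepsilon$, and $F\Psi=0$.

\paragraph{Conclusion.}
The class $\Psi$ is supported on $\Lambda_0$. If the closure of $\cW$ has no Bethe point, $\Psi$ vanishes on a neighborhood of $\overline\cW\times\{0\}$ in $\cY$. Restricting to $\beta=0$, the part of $\Omega$ supported on $\cW$ represents zero in $H^N(\cX',K_{\cX'})$. Its integral therefore vanishes. \qed

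\section{Cardy-like expansion of the $C$-center contributions}\label{app:standard}

Let $C$ be optimal and $N=Cn$. Let $x^0$ be a $C$-center configuration, and write $u=x^0+\tau w$. Define a symmetric matrix $\mathsf H$ by $w\cdot\mathsf Hw=\sum_{i<j}v''(x^0_{ij})w_{ij}^2$. Put
\begin{align*}
\Phi(\Delta,\tau)&=2\pi i\sum_aQ(\{\Delta_a\}_\tau;\tau)-\frac{\pi i}6\Big(\tau+\frac1\tau\Big)\\
&=-\frac{\pi i}{\tau^2}\prod_a\Big(\{\Delta_a\}_\tau-\frac{1+\eta_1}2\Big)-\frac{5\pi i\eta_1}{12}.
\end{align*}

By Appendix \ref{app:ell}, each pair of holonomies contributes the exponential of a quadratic polynomial in $w_{ij}$. Pairs in the same pack contribute an extra sine squared. The linear terms cancel, because the pair factor is even and the packs are equally spaced. The constant terms are summed with the identity $\sum_{d=0}^{C-1}B_l(\{u+d/C\}_\tau)=C^{1-l}B_l(\{Cu\}_\tau)$. Up to a relative error $O(e^{-c/|\tau|})$,
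\begin{equation}\label{local}
\kappa\cZ\simeq\frac{(-i\tau)^{1-N}}{N!}\,e^{n^2C\,\Phi(C\Delta,C\tau)-\Phi(\Delta,\tau)}\,e^{-\pi iw\cdot\mathsf Hw}\prod_{i<j\text{ in one pack}}(-4\sin^2\pi w_{ij}).
\end{equation}
By \eqref{shift}, $\partial\lambda/\partial w=\mathsf H+O(e^{-c/|\tau|})$ for $x$ in a fixed neighborhood of $x^0$.

\paragraph{The Jacobian.}
Put $\nu_a=\lfloor C\tD_a\rfloor+\frac{1+\eta_C}2$, so that $\sum_a\nu_a\equiv\eta_C$ modulo $C$. The side faces of the tetrahedron of Section \ref{sec:equality} have lattice areas $\gcd(\nu_a,C)$. They contain no extra lattice points, so $\gcd(\nu_a,C)=1$.

From $v''(x)=\sum_a[B_1(\{\tD_a+x\})+B_1(\{\tD_a-x\})]$ we find $\sum_dv''(d/C)=\eta_C$. For $\theta=2\pi j/C$ with $0<j<C$ we find
\[
\sum_{d=0}^{C-1}v''(d/C)\,e^{i\theta d}=-\sum_a\frac{\sin[(\nu_a-\eta_C/2)\theta]}{\sin(\theta/2)} .
\]
Apart from the translation mode, $\mathsf H$ therefore has the eigenvalue $n\eta_C$ with multiplicity $N-C$, and the eigenvalues
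\[
\pm4n\,\frac{\prod_a\sin(\pi j\nu_a/C)}{\sin(\pi j/C)},\qquad j=1,\dots,C-1 .
\]
None of these vanishes, which is the non-degeneracy used in Section \ref{sec:index}. Since $\prod_{j=1}^{C-1}|2\sin(\pi j\nu_a/C)|=C$, we obtain
\[
\det(\mathsf H_{ij})_{i,j<N}=\pm n^{N-1}C^2/N .
\]

\paragraph{The sum over solutions.}
The standard solutions with $C$ centers are
\[
u=\frac jC+\tau\Big(\frac ln+\frac{sj}N\Big),\qquad0\le j<C,\quad0\le l<n,
\]
labelled by $s\in\mathbb Z_C$. Each has $(N-1)!$ orderings modulo translations. The product of sines in \eqref{local} is $\pm n^N$. By \eqref{BAterm}, each $s$ contributes $n/C^2$ times the exponential in \eqref{closed} and a root of unity.

The dependence on $s$ is $e^{-\pi is^2J/2C}$, where $J=\sum_{d=1}^{C-1}d(C-d)v''(d/C)$. To evaluate $J$, take $0<\tD_a<1$ and $\eta_C=1$. The other sign follows from $\tD\to-\tD$. Then
\[
v''(d/C)=\sum_a\big(2\tD_a-1+\mathbf 1_{d\ge\nu_a}-\mathbf 1_{d>C-\nu_a}\big),
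\]
and summing over $d$ gives
\[
J=\tfrac13\sum_a\big[(C^3-C)\tD_a-\nu_a(\nu_a-1)(3C+1-2\nu_a)\big].
\]
This equals $2\nu_1\nu_2\nu_3$ when $\sum_a\nu_a=C+1$. It equals $2\nu_1\nu_2\nu_3+2C(C^2+C-\sum_{a<b}\nu_a\nu_b)$ when $\sum_a\nu_a=2C+1$.

In both cases $J/2$ is coprime to $C$ and $CJ/2$ is even. The sum over $s$ is thus a quadratic Gauss sum, equal to $\sqrt C$ times a root of unity. The total coefficient has modulus $n/C^{3/2}=N/C^{5/2}$, which gives \eqref{closed}.

\end{document}
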